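\documentclass[10pt,aps,pra,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vj}{\bm{j}}
\newcommand{\EFG}{\mathcal{E}_{FG}}
\newcommand{\mut}{\tilde{\mu}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Simple Dynamical Models of the Unitary Fermi Gas with Shear Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The extended Thomas-Fermi (ETF) model is an inexpensive substitute for the time-dependent superfluid local density approximation (TDSLDA). Its error begins at second order in gradients, its vortices are empty, and it has no pair breaking. No choice of density functional removes the first defect, but a kinetic energy of shear does. We construct an orbital-free model with this term and no adjustable constants. It reproduces the TDSLDA for flows of arbitrary amplitude with errors of fourth order in gradients, has a positive energy, and leaves uniform matter stable at every wavelength. We prove that its vortex profile is unique and has a filled core. A frequency-dependent shear inertia gives the long-wavelength TDSLDA response including the pair-breaking continuum, and a few local oscillators represent it with exponential accuracy below threshold. Finally, the proposed diagnostic $\int|\Delta|^2$ can decay to zero with no pair broken. We replace it by $\int|\Delta|^{3/2}$, whose loss under weak shear counts quasiparticles.
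\end{abstract}

\maketitle

Superfluid Fermi gases can be stirred, collided and threaded with vortices under close experimental control, and related flows are expected in the crusts of neutron stars. The most complete practical description of such motion is the TDSLDA~\cite{Bulgac2007,BFM,Bulgac2011,WSLDA}. It evolves every quasiparticle orbital, which confines it to small volumes. Larger systems are usually simulated with the ETF model~\cite{Kim,Salasnich}, a nonlinear Schr\"odinger equation for a single pair field.

Forbes and Sharma~\cite{FS} compared the two theories for the unitary Fermi gas. They found agreement for slow motion at long wavelengths and identified three defects of the ETF. Two low-energy constants that differ in the SLDA are forced to be equal, the density vanishes in a vortex core, and pairs cannot break. They also proposed the conservation of $\int|\Delta|^2$ as a heuristic test of validity.

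Other work treats these defects separately. Damping has been added to the ETF by hand~\cite{Hossain}. Pair-field theories derived from the Bogoliubov--de Gennes (BdG) equations~\cite{KTD,LPDA,Levrouw} give filled cores, but they stop at second order in gradients of the pair field and omit terms quadratic in second derivatives of its phase. The linear response of the fermionic theories has been studied in detail~\cite{KCS,Zou}. The complete next-to-leading-order Lagrangian of the phase is known from effective field theory (EFT): Son and Wingate~\cite{SW} showed that it has two constants, and Ma\~nes and Valle~\cite{MV} gave its form in terms of the shear and evaluated it in BdG theory. That Lagrangian is a perturbative tool. Used as an equation of motion, it is unstable at wavelengths comparable to the interparticle spacing (Sec.~\ref{sec:linear}).

Here we construct a model that has the full accuracy of this EFT, a positive Hamiltonian, and a regular vortex with a filled core. We know of no earlier model with these properties together. The idea is to attach the shear term to the physical velocity $\vj/\rho$ and to keep that velocity distinct from the phase gradient. The same device appears in the Green--Naghdi equations~\cite{GN} and in the Euler-$\alpha$ equations~\cite{HMR}, where it is known to smooth point vortices~\cite{OS}. We also use the comoving frame of Tokatly~\cite{Tokatly}, the cranking method~\cite{Inglis,Belyaev}, and the viscoelastic view of current-density functional theory~\cite{VUC}.

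Sections~\ref{sec:slda} and~\ref{sec:model} present the TDSLDA and the new model. Sections~\ref{sec:static} and~\ref{sec:linear} treat the static response, the vortex, and the linear response. Section~\ref{sec:nonlinear} establishes the nonlinear agreement and the new diagnostic, and Sec.~\ref{sec:conclusion} states the limitations. The appendices contain the integrals and the longer proofs. All numbers calculated here are values of closed formulas; we report no simulations.

\section{The SLDA}\label{sec:slda}

We consider equal spin populations at zero temperature and set $\hbar=m=1$, with $\rho=k_F^3/3\pi^2$, $E_F=k_F^2/2$ and $\EFG=\tfrac35\rho E_F$. The Galilean-invariant SLDA~\cite{BFM} has the energy density
\begin{gather}
\mathcal{E}=\mathcal{E}_{\rm int}+\frac{j^2}{2\rho}+V\rho,\nonumber\\
\mathcal{E}_{\rm int}=\frac{\alpha}{2}\Bigl(\tau-\frac{j^2}{\rho}\Bigr)+\beta\EFG+g|\nu|^2,\label{eq:slda}\\
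\frac1g=\frac{\rho^{1/3}}{\gamma}-\sum_{k<k_c}\frac{1}{\alpha k^2}.\nonumber
\end{gather}
Here $\tau$, $\vj$ and $\nu$ are the kinetic, current and anomalous densities, $\sum_k=\int\dd^3k/(2\pi)^3$, and $k_c\to\infty$. The TDSLDA makes the action $S=\int\dd t\,[\langle\ii\partial_t\rangle-\int\mathcal{E}]$ stationary among quasiparticle vacua.

Uniform matter has energy density $\xi\EFG$ and gap $\Delta=-g\nu=\eta E_F$. We use the positive numbers $(\alpha,\xi,\eta)$ as parameters. The quasiparticle energies are $E_k=(\zeta_k^2+\Delta^2)^{1/2}$, where $\zeta_k=\varepsilon_k-\mut$, $\varepsilon_k=\alpha k^2/2$, and $\mut$ is the chemical potential minus the self-energy. Put
\[
x_0=\frac{\mut}{\Delta},\quad z=\frac{\varepsilon_k}{\Delta},\quad y=z-x_0,\quad Y=\sqrt{1+y^2},
\]
and define
\begin{equation}\label{eq:ABC}
\{A,B,C\}=\int_0^\infty\frac{\sqrt z\,\dd z}{Y^3}\,\{1,y,z\}.
\end{equation}
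All three are positive, and Appendix~\ref{app:integrals} gives them in closed form. The number equation reads $C(x_0)=2(\alpha/\eta)^{3/2}$ and fixes $x_0$.

We now rewrite the action exactly. Let $\Delta=|\Delta|e^{2\ii\phi}$ and remove $\phi$ by a gauge transformation. This leaves $\mathcal{E}_{\rm int}$ unchanged and splits the current as $\vj=\tilde\vj+\rho\nabla\phi$. Next, write $-j^2/2\rho$ as the stationary value of $\rho u^2/2-\vu\cdot\vj$, which is attained at the physical velocity $\vu=\vj/\rho$. With $D_t=\partial_t+\vu\cdot\nabla$,
\begin{gather}
S=\int\dd t\,\dd^3x\,\Bigl(\frac{\rho u^2}{2}-\rho D_t\phi-V\rho\Bigr)+S_{\rm int},\label{eq:split}\\
S_{\rm int}=\int\dd t\,\Bigl[\langle\ii\partial_t\rangle-\int\dd^3x\,\bigl(\vu\cdot\tilde\vj+\mathcal{E}_{\rm int}\bigr)\Bigr].\nonumber
\end{gather}
The fermions in $S_{\rm int}$ have a real gap. The phase appears only as a Lagrange multiplier for the continuity equation.

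Let $\bm X(\bm a,t)$ be the flow of $\vu$ and $G_{mn}=\partial_m\bm X\cdot\partial_n\bm X$ its metric. The unitary substitution $\psi(\bm X,t)=(\det G)^{-1/4}\psi'(\bm a,t)$ absorbs the term $\vu\cdot\tilde\vj$ into $\langle\ii\partial_t\rangle$~\cite{Tokatly}. The flow then enters $S_{\rm int}$ only through $G$, and continuity says that $\rho\sqrt{\det G}$ is constant in time. Two facts follow.

(i) A static deformation merely relabels points, so the static energy depends only on $\rho(\bm x)$.

(ii) Under a uniform dilation $G\to b(t)^2G$, the internal energy scales as $b^{-2}$. The time variable $\dd t'=\dd t/b^2$ maps the problem onto the static one, so a dilation at any speed excites nothing. This is the TDSLDA form of the scaling dynamics~\cite{Castin} and the vanishing bulk viscosity~\cite{Son} of the unitary gas.

\section{The STF Model}\label{sec:model}

Define the shear rate
\[
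\sigma_{ij}=\tfrac12(\partial_iu_j+\partial_ju_i)-\tfrac13\delta_{ij}\nabla\cdot\vu,\qquad \sigma^2=\sigma_{ij}\sigma_{ij}.
\]
The shear-inertia Thomas-Fermi (STF) model has the Lagrangian density
\begin{multline}\label{eq:stf}
\mathcal{L}=\frac{\rho u^2}{2}+\kappa\sigma^2-\rho D_t\phi\\
-V\rho-\xi\EFG-\lambda\frac{(\nabla\rho)^2}{8\rho},
\end{multline}
with $\kappa=\rho\ell^2$ and
\begin{equation}\label{eq:coeffs}
\lambda=\frac{7\alpha}{27},\qquad
\ell^2=\frac{x_0+3(1+x_0^2)A/C}{60\,\eta E_F(\rho)}.
\end{equation}
Thus $\kappa\propto\rho^{1/3}$, and Eq.~\eqref{eq:kappa} below shows that $\kappa>0$. The ETF is the case $\kappa=0$, $\lambda=1/4$, with pair field $\Psi=\sqrt{\rho/2}\,e^{2\ii\phi}$.

Our main result concerns flows that vary slowly compared with the local gap and coherence length. After the fermions are eliminated,
\begin{equation}\label{eq:main}
S_{\rm TDSLDA}=\int\dd t\,\dd^3x\;\mathcal{L}+O(\partial^4),
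\end{equation}
where $O(\partial^n)$ denotes terms with at least $n$ space or time derivatives of $\rho$ and $\vu$. Neither the velocity, nor the total change in density, nor the accumulated strain needs to be small. The corresponding error of the ETF is $O(\partial^2)$.

Varying $\phi$, $\vu$ and $\rho$ gives
\begin{subequations}\label{eq:eom}
\begin{gather}
\partial_t\rho+\nabla\cdot(\rho\vu)=0,\\
\rho u_i-2\partial_j(\kappa\sigma_{ij})=\rho\,\partial_i\phi,\label{eq:elliptic}\\
D_t\phi=\frac{u^2}{2}+\frac{\ell^2\sigma^2}{3}-V-\xi E_F+\frac{\lambda}{2}\frac{\nabla^2\sqrt\rho}{\sqrt\rho}.\label{eq:bernoulli}
\end{gather}
\end{subequations}
Only $\rho$ and $\phi$ evolve. The velocity follows from the linear equation~\eqref{eq:elliptic}, whose operator is symmetric and positive definite for $\rho>0$. It is a smoothed version of $\nabla\phi$. With periodic or decaying boundary conditions, the Hamiltonian is
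\begin{gather}
H=\mathcal{T}+\int\dd^3x\,\Bigl[V\rho+\xi\EFG+\lambda\frac{(\nabla\rho)^2}{8\rho}\Bigr],\label{eq:H}\\
\mathcal{T}=\max_{\vu}\int\dd^3x\,\Bigl[\rho\vu\cdot\nabla\phi-\frac{\rho u^2}{2}-\kappa\sigma^2\Bigr].\nonumber
\end{gather}
At the maximum, $\mathcal{T}=\int(\rho u^2/2+\kappa\sigma^2)\ge0$. Every term of $H$ other than the external potential is therefore nonnegative.

Expanding $\mathcal{T}$ in $\kappa$ would instead give $\int[\rho(\nabla\phi)^2/2-\kappa\sigma^2]$, with $\sigma$ evaluated on $\nabla\phi$. This has the same formal accuracy but is unbounded below, which is why we keep $\vu$.

\section{Static Response}\label{sec:static}

For a gas at rest, Appendix~\ref{app:integrals} shows that the SLDA energy density, without the external potential, is
\begin{equation}\label{eq:static}
\xi\EFG+\frac{7\alpha}{27}\frac{(\nabla\rho)^2}{8\rho}+O(\partial^4).
\end{equation}
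In the notation of Ref.~\cite{FS}, the static response and the phonon frequency are
\begin{align*}
\chi(q,0)&=-\frac{\rho}{c_s^2}\Bigl[1-\frac{c_\chi}{12\xi}\frac{q^2}{k_F^2}+\cdots\Bigr],\\
\omega_q&=c_sq\Bigl[1+\frac{c_\omega}{24\xi}\frac{q^2}{k_F^2}+\cdots\Bigr],
\end{align*}
with $c_s^2=\xi k_F^2/3$. Equation~\eqref{eq:static} gives $c_\chi=9\lambda=7\alpha/3$. For $\alpha=1$ this is the value reported in Ref.~\cite{FS}, and the ETF value $9/4$ is within $4\%$ of it.

Now consider a straight vortex, $\phi=\theta/2-\mu t$, in polar coordinates $(r,\theta)$ with $V=0$. In the ETF its kinetic energy density is $\rho/8r^2$. This forces $\rho(0)=0$ for every value of $\lambda$. The STF vortex behaves differently.

Take a cylinder of radius $R\ge1/k_F$. On its wall prescribe the bulk density $\rho_\infty$ and the velocity $1/2R$, and set $\mu=\xi E_F(\rho_\infty)$. Appendix~\ref{app:vortex} proves the following for every $\alpha>3/28$.

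\emph{Among axisymmetric profiles, $H-\mu N$ has a unique minimizer, which is a stationary solution of Eqs.~\eqref{eq:eom}. Its density is continuous and satisfies}
\begin{equation}\label{eq:filled}
\rho(r)\ge c\,\rho_\infty\qquad(0\le r\le R),
\end{equation}
\emph{with $c>0$ independent of $R$. Its velocity vanishes on the axis as $u\simeq r\ln(1/k_Fr)/4\ell(0)^2$.}

The phase still winds by one quantum, but shear inertia removes the singularity of the flow. The core can then hold particles without a separate normal component, as it does in the SLDA~\cite{BY}.

Gradients are not small in the core, so Eq.~\eqref{eq:main} does not control the value of $\rho(0)$. It does control the far field, where each derivative costs a factor $1/r$. There $\sigma^2\simeq1/2r^4$, and iterating Eq.~\eqref{eq:bernoulli} gives, in units with bulk $k_F=1$,
\begin{equation}
\Bigl(\frac{\rho}{\rho_\infty}\Bigr)^{2/3}\!=1-\frac{1}{4\xi r^2}
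+\Bigl(\frac{\ell^2}{3\xi}-\frac{3\lambda}{4\xi^2}\Bigr)\frac1{r^4}+O(r^{-6}).
\end{equation}
For the parameters of Ref.~\cite{Bulgac2011} ($\alpha=1$, $\xi=0.42$, $\eta=0.502$), the last coefficient is $-0.80$. The ETF gives $-1.06$.

\section{Linear Response}\label{sec:linear}

We need $S_{\rm int}$ for a small uniform strain of arbitrary frequency. By fact (ii), the dilation part contributes only the equation of state.

For the traceless part, write $G=\exp(2\mathsf{s})$, so that $\sigma=\dot{\mathsf{s}}$ to first order. By rotational symmetry, $\Delta$, $\mut$ and $\tilde\vj$ do not change at this order. Each pair $(\bm k,-\bm k)$ is a two-level system with splitting $2E_k$. It is perturbed by $\delta\varepsilon_k=-\alpha k_ik_j\mathsf{s}_{ij}$, with transition matrix element $\delta\varepsilon_k\Delta/E_k$. Second-order perturbation theory gives the Lagrangian density
\[
\sum_k|\delta\varepsilon_k|^2\frac{\Delta^2}{E_k^2}\Bigl[\frac{2E_k}{4E_k^2-\omega^2}-\frac{1}{2E_k}\Bigr].
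\]
The subtraction is the sum of the instantaneous terms, and it is fixed by fact (i). The angular average of $|\hat k_i\hat k_j\mathsf{s}_{ij}|^2$ is $\tfrac{2}{15}|\mathsf{s}|^2$. The result is therefore $\kappa(\omega)|\sigma|^2$, with
\begin{equation}\label{eq:kappa}
\kappa(\omega)=\frac{4}{15}\sum_k\frac{\varepsilon_k^2\Delta^2}{E_k^3\,(4E_k^2-\omega^2)}.
\end{equation}
Appendix~\ref{app:integrals} evaluates $\kappa(0)=\rho\ell^2$, with $\ell$ as in Eq.~\eqref{eq:coeffs}.

Corrections in spatial gradients are regular provided the remaining self-consistency problem is invertible at $q=0$. A uniform field coupled to $\tilde\vj$ induces no response, since all pairs have zero momentum. In the scalar channel, the same two-level calculation and the gap equation give the quadratic form
\[
2\Delta^2J_0\,\delta\mut^2+4\Delta J_1\,\delta\mut\,\delta\Delta+2\zeta_\omega^2J_0\,\delta\Delta^2,
\]
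where $J_n=\sum_k\zeta_k^n/[E_k(4E_k^2-\omega^2)]$ and $\zeta_\omega^2=\omega^2/4-\Delta^2$. Its determinant is proportional to
\[
\sum_k\frac{1}{E_k(\zeta_k+\zeta_\omega)}\;\sum_k\frac{1}{E_k(\zeta_k-\zeta_\omega)}.
\]
Each factor has a nonzero imaginary part when $\zeta_\omega$ is not real. The problem is thus invertible for every $\omega$ off the real cuts $|\omega|\ge2\Delta$, including $\omega=0$.

For a density wave, $\sigma^2=\tfrac23(\partial_xu)^2$ and $\rho qu=\omega\,\delta\rho$. At fixed $\omega$ off the cuts, the TDSLDA response is therefore
\begin{equation}\label{eq:chi}
\frac{\rho}{\chi(q,\omega)}=\frac{\omega^2}{q^2}-c_s^2+\frac{4\omega^2\kappa(\omega)}{3\rho}+O(q^2).
\end{equation}
The ETF lacks the third term. Any model whose Hamiltonian is $\int\rho(\nabla\phi)^2/2$ plus a functional of $\rho$, local or not, obeys
\[
\frac{\rho}{\chi(q,\omega)}=\frac{\omega^2}{q^2}+\frac{\rho}{\chi(q,0)},
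\]
and hence $c_\omega=c_\chi$. Since $\kappa(0)>0$, no such model matches the TDSLDA at second order, for any $(\alpha,\xi,\eta)$.

The STF phonon has
\begin{equation}\label{eq:dispersion}
\omega_q^2=\frac{c_s^2q^2+\lambda q^4/4}{1+4\ell^2q^2/3},
\end{equation}
which is positive for every $q>0$. It gives
\begin{equation}\label{eq:comega}
c_\omega=\frac{7\alpha}{3}-16\,\xi k_F^2\ell^2.
\end{equation}
Table~\ref{tab:constants} checks this against published values. In BdG theory the gap equation implies $x_0B=A$, and Eq.~\eqref{eq:comega} reduces to $c_\omega=7/3-32x_0^2/15$.

\begin{table}[tb]
\caption{\label{tab:constants}Phonon curvature for $\alpha=1$, from Eq.~\eqref{eq:comega} and as reported in Refs.~\cite{FS,MV}. The first row is BdG theory. The ETF gives $c_\omega=2.25$ in every row.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\xi$&$\eta$&$x_0$&$k_F^2\ell^2$&$c_\omega$&reported\\ \hline
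0.5906&0.6864&0.8604&0.1671&$0.7539$&$0.7539$\\
0.42&0.502&1.5413&0.3852&$-0.255$&$-0.255$\\
0.37&0.502&1.5413&0.3852&$0.053$&$0.055$
\end{tabular}
\end{ruledtabular}
\end{table}

Eliminating $\rho$ and $\vu$ perturbatively recovers the phase-only EFT~\cite{MV}. Taken literally, that Lagrangian has
\[
\omega_q^2=c_s^2q^2\,\frac{1-4\ell^2q^2/3}{1-\lambda q^2/4c_s^2}.
\]
Unless $c_\omega=0$, this is negative in a band of wave vectors. For the second row of Table~\ref{tab:constants} the band lies near $1.4k_F$, which the grid of Ref.~\cite{Bulgac2011} resolves.

Pair breaking appears as the imaginary part of Eq.~\eqref{eq:kappa}. Write $\sum_k=\mathcal{N}\int\sqrt\varepsilon\,\dd\varepsilon$, with $\mathcal{N}=(2/\alpha)^{3/2}/4\pi^2$. For $\omega>2\Delta$,
\begin{equation}\label{eq:imkappa}
\Imag\kappa(\omega+\ii0)=\frac{4\pi\mathcal{N}\Delta^2}{15\,\omega^3\zeta_\omega}\sum_\pm(\mut\pm\zeta_\omega)_+^{5/2},
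\end{equation}
where $(\cdot)_+$ is the positive part. The product $\omega\Imag\kappa$ is the shear viscosity spectrum~\cite{TR}. For $\alpha=1$ it falls off as $\Delta^2/15\pi\sqrt\omega$, the known tail for contact $\Delta^2$~\cite{EHZ}.

This frequency dependence can be included with local fields. Introduce $M$ symmetric traceless tensors $Q_n$ and replace
\begin{equation}\label{eq:osc}
\kappa\sigma^2\;\to\;\sum_{n=1}^M\kappa_n\bigl[(\sigma-D_tQ_n)^2-\omega_n^2Q_n^2\bigr].
\end{equation}
Here $\kappa_n\propto\rho^{1/3}$ is positive, $\sum_n\kappa_n=\kappa$, and $\omega_n\propto\rho^{2/3}$. The energy remains positive. For slow flows $Q_n=O(\partial^2)$, so Eq.~\eqref{eq:main} still holds. Eliminating $Q_n$ in linear response gives
\[
\kappa_M(\omega)=\sum_n\frac{\kappa_n\omega_n^2}{\omega_n^2-\omega^2}.
\]
A continuum of oscillators, with frequencies $2E_k$ and weights $\varepsilon_k^2\Delta^2/15E_k^5$, reproduces Eq.~\eqref{eq:kappa} exactly, including its absorptive part.

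For finite $M$, let $\dd w(v)$ be the distribution of these weights in $v=\Delta^2/E_k^2\in(0,1]$. Choose $\kappa_n$ and $v_n=4\Delta^2/\omega_n^2$ as the weights and nodes of its $M$-point Gauss rule. Then, for $0<\omega<2\Delta$,
\begin{equation}\label{eq:gauss}
0\le1-\frac{\kappa_M(\omega)}{\kappa(\omega)}\le\frac{1}{T_M(8\Delta^2/\omega^2-1)^2},
\end{equation}
where $T_M$ is the Chebyshev polynomial. At $\omega=\Delta$ the bound is $1/49$ for one oscillator and $1/97^2$ for two.

The proof is the standard one for Gauss rules. Put $Z=4\Delta^2/\omega^2$, so that $\kappa(\omega)=Z\int\dd w/(Z-v)$. If $p$ is a polynomial of degree $M$ with $p(Z)=1$, the rule integrates $(1-p^2)/(Z-v)$ exactly. Hence
\[
\frac{\kappa-\kappa_M}{Z}=\int\frac{p^2\,\dd w}{Z-v}-\sum_n\frac{\kappa_np(v_n)^2}{Z-v_n}.
\]
Choosing $p$ to vanish at the nodes gives the lower bound. Choosing $p\propto T_M(2v-1)$ gives the upper bound.

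\section{Nonlinear Response}\label{sec:nonlinear}

We can now derive Eq.~\eqref{eq:main}. Impose continuity by varying $\phi$ in Eq.~\eqref{eq:split}, and pass to the comoving frame. There the fermions see a slowly varying metric, however large the velocity. We solve their equations order by order about the local uniform ground state. Each order requires only the inverse of the linearized problem at $q=\omega=0$, which exists by Sec.~\ref{sec:linear}. Thus $S_{\rm int}$ is a series of local terms in $\rho$ and $G$.

Time reversal removes terms with an odd number of time derivatives. Parity removes those with an odd number of space derivatives. There are consequently no terms of first or third order, and only two kinds of terms survive below fourth order.

The terms without time derivatives sum to minus the static energy. By fact (i), this is Eq.~\eqref{eq:static} at the instantaneous density.

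The other terms have two time derivatives and no space derivative. After an integration by parts they are quadratic in $\partial_tG$. By relabeling, we may take $\bm a=\bm x$ at the instant considered. Then $\tfrac12\partial_tG_{ij}=\sigma_{ij}+\tfrac13\delta_{ij}\nabla\cdot\vu$, and isotropy leaves
\[
a_1(\rho)\,\sigma^2+a_2(\rho)\,(\nabla\cdot\vu)^2.
\]
The coefficients depend only on the local density, so they can be read from weakly strained uniform matter. Section~\ref{sec:linear} gives $a_1=\kappa(0)$, and fact (ii) gives $a_2=0$.

Restoring the continuity constraint with a multiplier yields Eqs.~\eqref{eq:stf} and~\eqref{eq:main}. The multiplier may differ from half the phase of $\Delta$ by single-valued local terms, which do not affect the circulation.

We turn to the diagnostic. Start from the ground state of an isotropic harmonic trap of frequency $\omega_0$, and vary the frequency $\omega(t)$ arbitrarily. By fact (ii), the exact TDSLDA solution has
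\[
\rho=\frac{\rho_0(\bm x/b)}{b^3},\quad
|\Delta|=\frac{|\Delta_0(\bm x/b)|}{b^2},\quad
\ddot b=\frac{\omega_0^2}{b^3}-\omega^2b.
\]
The ETF and STF clouds dilate by the same factor $b(t)$, and no pair is broken. Yet $\int|\Delta|^p\propto b^{3-2p}$. In free expansion $\int|\Delta|^2$ tends to zero, so it signals a failure that has not occurred.

Only $p=3/2$ is invariant. We therefore propose
\begin{equation}\label{eq:ND}
N_\Delta=\frac{1}{3\pi^2}\int\dd^3x\,\Bigl(\frac{2|\Delta|}{\eta}\Bigr)^{3/2}.
\end{equation}
In any slow flow $|\Delta|=\eta E_F[1+O(\partial^2)]$. Hence $N_\Delta$ equals the particle number $N$ up to $O(\partial^2)$, regardless of compression.

The deficit $N-N_\Delta$ can be calibrated. Apply a weak uniform shear pulse, with arbitrary time dependence and Fourier transform $\tilde\sigma(\omega)$, to uniform matter of volume $\mathcal{V}$. To second order in the amplitude it creates
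\begin{equation}\label{eq:Nqp}
N_{\rm qp}=\frac{4\mathcal{V}}{\pi}\int_{2\Delta}^\infty\dd\omega\,\Imag\kappa(\omega+\ii0)\,|\tilde\sigma(\omega)|^2
\end{equation}
quasiparticles. This requires only the shear history. Appendix~\ref{app:gap} shows that, for $x_0>0$ and to the same order, the time-averaged deficit after the pulse satisfies
\begin{equation}\label{eq:count}
\frac{C\min(A,B,2B/x_0)}{A^2+B^2}\le\frac{N-N_\Delta}{N_{\rm qp}}\le\frac{C}{\sqrt{A^2+B^2}}.
\end{equation}
For $\alpha=1$ and $\eta=0.502$ we have $A=2.365$, $B=1.977$ and $C=5.623$. Each quasiparticle then removes on average between $1.16$ and $1.83$ from $N_\Delta$, whatever the spectrum of the pulse.

\section{Conclusion}\label{sec:conclusion}

The leading dynamical defect of the ETF is its neglect of the inertia of shear. Including that inertia in terms of the physical velocity reduces the error in nonlinear flows from second to fourth order in gradients, at the cost of one linear elliptic solve per evaluation of the equations of motion. The same term fills the vortex core. Its frequency dependence describes long-wavelength pair breaking and calibrates the diagnostic $N_\Delta$.

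These results have limits. Equation~\eqref{eq:main} is an asymptotic expansion, and we have not bounded its remainder in a norm. It does not apply at the edge of a cloud, inside a shock, or in a vortex core. The vortex result is a theorem about the model~\eqref{eq:stf}, and its core density remains to be compared with the SLDA. The oscillators~\eqref{eq:osc} describe pair breaking only for weak shear and do not transport the quasiparticles produced, so we make no claim about the crystallization of vortex lattices. Finally, Eq.~\eqref{eq:bernoulli} transports the phase with the fluid. The model has no mechanism for phase slips in the bulk, and vortex reconnection would need further short-distance input.

\appendix

\section{Integrals and the Gradient Coefficient}\label{app:integrals}

Let $h_0=\sqrt{1+x_0^2}$, and let $\mathrm{K}$ and $\mathrm{E}$ be the complete elliptic integrals with parameter $(1+x_0/h_0)/2$. Then~\cite{MPS}
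\[
B=\frac{\mathrm{K}}{\sqrt{h_0}},\quad A=2\sqrt{h_0}\,\mathrm{E}-(h_0-x_0)B,\quad C=B+x_0A.
\]
Integrating $\rho=\sum_k(1-\zeta_k/E_k)$ by parts gives
\begin{equation}\label{eq:rhoC}
\rho=\tfrac23\mathcal{N}\Delta^{3/2}C.
\end{equation}
Comparison with $\rho=\tfrac43\mathcal{N}(\alpha E_F)^{3/2}$ yields the number equation of Sec.~\ref{sec:slda}. Its solution is unique because $\dd C/\dd x_0=3A/2>0$.

Define $P_n=\int_0^\infty z^{n+1/2}Y^{-5}\dd z$. Integration by parts with $(Y^{-3})'=-3yY^{-5}$, and the identity $Y^2=z^2-2x_0z+h_0^2$, give
\begin{gather*}
P_2-x_0P_1=A/2,\qquad P_3-x_0P_2=5C/6,\\
P_2-2x_0P_1+h_0^2P_0=A,\\
P_3-2x_0P_2+h_0^2P_1=C.
\end{gather*}
Their solution is
\begin{gather}
P_0=\frac A2+\frac{x_0C}{6h_0^2},\qquad P_1=\frac C6+\frac{x_0A}{2},\nonumber\\
P_2=\frac{x_0C}{6}+\frac{h_0^2A}{2}.\label{eq:P}
\end{gather}
Equation~\eqref{eq:kappa} gives $\kappa(0)=\mathcal{N}\Delta^{1/2}P_2/15$. Dividing by Eq.~\eqref{eq:rhoC} gives $\ell^2$ in Eq.~\eqref{eq:coeffs}.

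At fixed $\rho(\bm x)$, the static energy is stationary in the fields $\mut(\bm x)$ and $\Delta(\bm x)$. Its leading gradient term is therefore that of the quasiparticle vacuum energy, evaluated on the local values $\mut,\Delta\propto\rho^{2/3}$. The terms containing $\beta$ and $\gamma$ have no gradients.

To find the coefficient, perturb $h=\zeta_k\hat\tau_3+\Delta\hat\tau_1$ by $s(\bm x)\Gamma$. Here $\hat\tau_i$ are Pauli matrices, $\Gamma=-\mut\hat\tau_3+\Delta\hat\tau_1$, and $s=2\,\delta\rho/3\rho$. With $\mathcal{G}=(\ii p_0-h)^{-1}$, a Fourier mode of $s$ contributes the energy density
\[
\frac{|s_q|^2}{2}\int\frac{\dd p_0}{2\pi}\sum_k\tr\bigl[\mathcal{G}_{\bm k+\bm q}\Gamma\,\mathcal{G}_{\bm k}\Gamma\bigr].
\]
Expand to order $q^2$ and integrate by parts in $\bm k$; the surface term vanishes as $1/k_c$. Using $|\nabla_k\varepsilon_k|^2=2\alpha\varepsilon_k$, we obtain
\begin{gather}
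\mathcal{E}_{\rm grad}=-\frac{\alpha}{6}(\nabla s)^2\mathcal{N}\Delta^{3/2}\int_0^\infty z^{3/2}F\,\dd z,\label{eq:grad}\\
F=\Delta\int\frac{\dd p_0}{2\pi}\tr\bigl[(\partial_\varepsilon\mathcal{G}\,\Gamma)^2\bigr].\nonumber
\end{gather}
In units $\Delta=1$, and with $D=p_0^2+Y^2$, the trace is
\[
-\frac{2h_0^2}{D^2}+4\Bigl[\frac{x_0}{D}+\frac{2y(1-x_0y)}{D^2}\Bigr]^2.
\]
The frequency integrals of $D^{-2}$, $D^{-3}$ and $D^{-4}$ are $1/4Y^3$, $3/16Y^5$ and $5/32Y^7$. Hence
\begin{align*}
F&=\frac{x_0^2-1}{2Y^3}+\frac{3x_0y(1-x_0y)}{Y^5}+\frac{5y^2(1-x_0y)^2}{2Y^7}\\
&=\frac{Y^{-5}-Y^{-3}}{2}-\frac{x_0^2-1}{6}(Y^{-3})''\\
&\qquad+\frac{2x_0}{3}(Y^{-3})'-x_0(Y^{-5})'.
\end{align*}
Integration by parts gives
\[
\int z^{3/2}(Y^{-3})''\dd z=\tfrac92(P_1-x_0P_0)=\frac{3C}{4h_0^2}.
\]
Treating the other terms in the same way and using Eq.~\eqref{eq:P},
\begin{align*}
\int z^{3/2}F\,\dd z&=\frac{P_1-C}{2}-\frac{(x_0^2-1)C}{8h_0^2}-x_0A+\frac{3x_0P_0}{2}\\
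&=-\frac{7C}{24}.
\end{align*}
Equations~\eqref{eq:rhoC} and~\eqref{eq:grad} now give $\mathcal{E}_{\rm grad}=7\alpha(\nabla\rho)^2/216\rho$, which is Eq.~\eqref{eq:static}.

\section{The Vortex Core}\label{app:vortex}

Use units with bulk $k_F=1$, and put $\rho=f^2$ and $u=r\Omega(r)$. Up to a constant, $H-\mu N$ per unit length and per radian is
\begin{gather*}
\mathcal{F}[f]=\int_0^R\Bigl[\frac\lambda2f'^2+U(f)\Bigr]r\,\dd r+\mathcal{T}[f],\\
\mathcal{T}[f]=\sup_\Omega\frac12\int_0^R\bigl[\rho(\Omega-r^2\Omega^2)-\kappa r^2\Omega'^2\bigr]r\,\dd r.
\end{gather*}
The boundary values are $f(R)=f_\infty$ and $\Omega(R)=1/2R^2$. The potential $U$ is $\xi\EFG-\mu\rho$ minus its bulk value, so $U\ge c(f-f_\infty)^2$. Norms refer to the measure $r\,\dd r$.

Since $\kappa\propto\rho^{1/3}$ is concave, $\mathcal{T}$ is a supremum of convex functionals of $\rho$. The gradient term is convex in $\rho$, and $U$ is strictly convex in $\rho$. Thus $\mathcal{F}$ is strictly convex in $\rho$.

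We first minimize under the constraint $f\ge\delta$, with $0<\delta<f_\infty/2$, and then show that it is inactive. Below, $K$ denotes constants independent of $R$ and $\delta$.

\emph{Existence and first bounds.} The trial function $\Omega=\min(1/2,1/2r^2)$ gives
\[
\mathcal{T}[f]\ge\tfrac18\rho_\infty\ln R-K-K\|f-f_\infty\|_2.
\]
Conversely, $\mathcal{T}[f_\infty]\le\tfrac18\rho_\infty\ln R+K$. To see this, use $\Omega-r^2\Omega^2\le1/4r^2$ for $r>1$. For $r<1$ use Hardy's inequality,
\[
\int_0^1\Omega^2r\,\dd r\le K\int_0^1(\Omega^2+\Omega'^2)\,r^3\dd r.
\]
The functional $\mathcal{T}$ is weakly lower semicontinuous on $H^1$, being a supremum over smooth $\Omega$ of weakly continuous functionals. A constrained minimizer therefore exists, and $\|f-f_\infty\|_{H^1}\le K$.

For radial functions this bound implies $|f-f_\infty|\le Kr^{-1/2}$ everywhere and $f^2\le K(1+|\ln r|)$ for $r\le1$. In particular, there is an $r_1$ with $1\le r_1\le\min(K,R)$ such that $f\ge f_\infty/2$ on $[r_1,R]$.

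\emph{Stationarity conditions.} For $f\ge\delta$, the maximization over $\Omega$ is a coercive quadratic problem. Its solution is unique and depends smoothly on bounded changes of $f$. It is nonnegative, since $|\Omega|$ does at least as well as $\Omega$, and it satisfies
\begin{equation}\label{eq:torque}
-\kappa r^3\Omega'(r)=\int_0^r\rho\,\bigl(\tfrac12-t^2\Omega\bigr)\,t\,\dd t.
\end{equation}
Upward variations of $f$ are allowed, so in the weak sense
\begin{gather}
-\frac\lambda2\nabla^2f+(\xi E_F-\mu+W)f\ge0,\label{eq:super}\\
W=\frac{\Omega-r^2\Omega^2}{2}-\frac{\ell^2r^2\Omega'^2}{6}\le\min\Bigl(\frac{1}{8r^2},\frac\Omega2\Bigr).\nonumber
\end{gather}

\emph{Comparison.} Suppose $W\le W_0$ on $(0,r_1)$, with $W_0\ge0$. Let $f_-$ be a regular solution of $\tfrac\lambda2\nabla^2f_-=W_0f_-$ with $0\le f_-\le f_\infty/2$. Then $f\ge f_-$ on $(0,r_1)$. Indeed, test Eq.~\eqref{eq:super} with $h=(f_--f)_+$, which vanishes at $r_1$. On its support $\xi E_F<\mu$. Subtracting the equation for $f_-$ gives $\int(\lambda h'^2+2W_0h^2)\,r\,\dd r\le0$, so $h=0$.

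First take $W_0=1/8r^2$. This gives
\begin{equation}\label{eq:power}
f\ge\frac{f_\infty}{2}\Bigl(\frac{r}{r_1}\Bigr)^{s},\qquad s=\frac{1}{2\sqrt\lambda}.
\end{equation}
The singularity of $W_0$ is harmless here because $f\ge\delta$ makes $h$ vanish near the axis.

\emph{A bound on the rotation.} Equations~\eqref{eq:torque} and~\eqref{eq:power}, with $\Omega\ge0$, give for $r\le\min(2r_1,R)$
\begin{equation}\label{eq:slope}
-\Omega'\le\frac{1}{2\kappa r^3}\int_0^r\rho\,t\,\dd t\le K\,\frac{1+|\ln r|}{r^{1+2s/3}}.
\end{equation}
Moreover, $\Omega\le K$ at some point of $[r_1,\min(2r_1,R)]$. If $R\le2r_1$, take the point $R$. Otherwise, suppose that $\Omega$ exceeds a sufficiently large constant throughout $[r_1,2r_1]$. The right side of Eq.~\eqref{eq:torque} is then negative at $2r_1$. It stays negative as long as $\Omega>1/2$, so $\Omega$ increases all the way to $R$. This contradicts $\Omega(R)\le1/2$.

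The hypothesis $\alpha>3/28$ means $s<3$, so we may fix $p$ with $2s/3<p<2$. Integrating Eq.~\eqref{eq:slope} inward gives $\Omega\le Kr^{-p}$ on $(0,r_1)$.

\emph{Positivity on the axis.} Now take $W_0=Kr^{-p}$. The regular solution of the comparison equation is
\[
\Lambda(r)=\sum_{n\ge0}\frac{1}{(n!)^2}\Bigl[\frac{2Kr^{2-p}}{\lambda(2-p)^2}\Bigr]^n.
\]
It is increasing, belongs to $H^1$ on $(0,r_1)$, and has $\Lambda(0)=1$. Comparison with $f_-=f_\infty\Lambda(r)/2\Lambda(r_1)$ gives $f\ge f_\infty/2\Lambda(r_1)$. This lower bound is independent of $R$ and $\delta$, and it proves Eq.~\eqref{eq:filled}.

For smaller $\delta$ the constraint is inactive. By strict convexity, $f$ is then the unique unconstrained minimizer, and Eq.~\eqref{eq:super} is an equality. Together with Eq.~\eqref{eq:torque}, this is the stationary form of Eqs.~\eqref{eq:eom}.

Since $\kappa$ is now bounded below, Eq.~\eqref{eq:torque} bounds $r\Omega'$, $\Omega$ and $W$ by powers of $|\ln r|$ near the axis. Hence $\nabla^2f$ lies in every $L^q$ with $q<\infty$, and $f$ is continuously differentiable. Equation~\eqref{eq:torque} finally gives $-\Omega'\simeq1/4\ell(0)^2r$, which is the stated behavior of $u$.

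\section{Depletion of the Gap}\label{app:gap}

The two-level calculation of Sec.~\ref{sec:linear} gives the angle-averaged occupation per spin after the pulse,
\[
n_k=\frac{2\varepsilon_k^2\Delta^2}{15E_k^4}\,|\tilde\sigma(2E_k)|^2.
\]
Summing $2n_k$ gives Eq.~\eqref{eq:Nqp}.

The coherences oscillate at frequencies $2E_k$ and drop out of the time average. The gap and number equations at fixed $\rho$ then require that
\[
\sum_k\Bigl[\frac{1-2n_k}{2E_k}-\frac{1}{2\varepsilon_k}\Bigr]
\quad\text{and}\quad
\sum_k\Bigl[1-(1-2n_k)\frac{\zeta_k}{E_k}\Bigr]
\]
keep their ground-state values. Let $\bar n=2CN_{\rm qp}/3N$, and let $\langle\cdot\rangle$ denote the average over quasiparticles. Linearizing and using Eq.~\eqref{eq:rhoC},
\begin{align*}
B\,\delta\mut-A\,\delta\Delta&=\bar n\Delta\,\langle1/Y\rangle,\\
A\,\delta\mut+B\,\delta\Delta&=-\bar n\Delta\,\langle y/Y\rangle.
\end{align*}
Since $N-N_\Delta=-3N\delta\Delta/2\Delta$, we find
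\[
\frac{N-N_\Delta}{N_{\rm qp}}=\frac{C}{A^2+B^2}\Bigl\langle\frac{A+By}{Y}\Bigr\rangle.
\]
The Cauchy--Schwarz inequality gives the upper bound in Eq.~\eqref{eq:count}.

For the lower bound, fix the frequency, and hence $Y$. The two branches $y=\pm y_0$ are populated with weights $(x_0\pm y_0)_+^{5/2}$. If $y_0\ge x_0$, only the upper branch occurs, and $Y\le1+y_0$ gives $(A+By_0)/Y\ge\min(A,B)$. If $y_0<x_0$, the mean value of $y$ is
\[
y_0\tanh\bigl[\tfrac52\operatorname{artanh}(y_0/x_0)\bigr]\ge\frac{y_0^2}{x_0}.
\]
With $Y\le1+y_0^2/2$, the mean of $(A+By)/Y$ is then at least $\min(A,2B/x_0)$. Averaging over frequencies completes the proof of Eq.~\eqref{eq:count}.

\end{document}
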